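\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\newtheorem{rem}[equation]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Conformal densities and quasiconformal Jacobians on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The averaged derivative of a quasiconformal embedding of the unit disk satisfies a Harnack inequality and a quadratic volume growth condition. These two properties define the conformal densities of Bonk, Koskela and Rohde. In this paper, we show that they do not characterize averaged derivatives, even up to a bounded factor. The counterexample is the modulus of the derivative of a locally univalent function.

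Moreover, the deformed disk is a flat Gromov hyperbolic surface of quadratic area growth which has no locally bilipschitz embedding in the plane. The obstruction is combinatorial. We construct a tree whose balls of radius $r$ have $o(r^2)$ vertices, and which cannot be drawn in the plane without crossings so that its edges are bounded and its vertices are separated.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Conformal densities}
Much of the distortion theory of a conformal map $f$ of the unit disk $\D$ depends on only two properties of $|f'|$. They were isolated by Bonk, Koskela and Rohde \cite{BKR}. A continuous function $\rho:\D\to(0,\infty)$ defines a metric and a measure by
$$d_\rho(x,y)=\inf_\gamma\int_\gamma\rho\,ds,\qquad \mu_\rho(E)=\int_E\rho^2,$$
where $\gamma$ runs over the curves in $\D$ from $x$ to $y$. Write $B_\rho(z,r)$ for the balls of $d_\rho$, and $B_z$ for the Euclidean disk with center $z$ and radius $(1-|z|)/2$. Then $\rho$ is a \emph{conformal density} if, for some $A\ge1$,
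\begin{enumerate}
\item[(HI)] $\rho(x)\le A\rho(y)$ for all $z\in\D$ and $x,y\in B_z$;
\item[(VG)] $\mu_\rho(B_\rho(z,r))\le Ar^2$ for all $z\in\D$ and $r>0$.
\end{enumerate}
The basic example is the \emph{averaged derivative}
$$a_f(z)=\Big(\frac1{|B_z|}\int_{B_z}J_f\Big)^{1/2}$$
of a quasiconformal embedding $f:\D\to\R^2$, see \cite{AG,BKR}. The Gehring--Hayman theorem and Beurling's theorem on radial limits hold for all conformal densities \cite{BKR}. Deformations of this kind are also the basis of the correspondence between Gromov hyperbolic spaces and uniform spaces found by Bonk, Heinonen and Koskela \cite{BHK}.

\subsection{Uniformity and the realization problem}
Call $\rho$ \emph{realizable} if $C^{-1}\rho\le a_f\le C\rho$ for some quasiconformal embedding $f:\D\to\R^2$ and some constant $C$. To describe the realizable functions is the version for the disk of the quasiconformal Jacobian problem \cite{BHS}. In his study of Gromov hyperbolicity and uniformity, Zhou \cite[Section 1.4]{Zh} recalls this problem as the motivation for the deformed balls of \cite{BHR,BKR}. Conditions (HI) and (VG) are necessary, so the first thing to decide is the following.

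\begin{ques}\label{q}
Is every conformal density on the disk realizable?
\end{ques}

For the doubling densities of Bonk, Heinonen and Rohde \cite{BHR}, the deformed disk is a uniform space and the question reduces to embedding its boundary circle. There the theorem of Herron and Meyer \cite{HM} applies: a metric quasicircle is bilipschitz equivalent to a plane quasicircle exactly when its Assouad dimension is less than two. The difficulty thus lies with deformed disks that are Gromov hyperbolic but not uniform.

For weights on all of $\R^n$, counterexamples to natural conjectures on the Jacobian problem were given by Semmes \cite{Se}, Laakso \cite{La} and Bishop \cite{Bi}. They use the fine structure of a weight near a set through which curves can pass. Condition (HI) leaves no such structure inside the disk, and to our knowledge no counterexample to Question \ref{q} has been given. Our main result provides one.

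\begin{thm}\label{thm-1}
There is a locally univalent holomorphic function $\psi$ on $\D$ such that $\rho=|\psi'|$ is a conformal density which is not realizable. Moreover,
$$\sup_{z\in\D}\mu_\rho(B_\rho(z,r))=o(r^2)\qquad\text{as }r\to\infty.$$
\end{thm}

Recall that the quasihyperbolic metric of an incomplete surface has length element $ds/d(x)$, where $d(x)$ is the distance to the metric boundary.

\begin{cor}\label{cor-1}
There is a simply connected flat surface $\Sigma$ with the following properties.
\begin{enumerate}
\item With its quasihyperbolic metric, $\Sigma$ is bilipschitz equivalent to the hyperbolic plane. In particular, it is Gromov hyperbolic.
\item Every ball of radius $r$ in $\Sigma$ has area at most $Ar^2$.
\item There is no $L$ for which $\Sigma$ admits an injective locally $L$-bilipschitz map into $\R^2$.
\end{enumerate}
\end{cor}

Every simply connected proper subdomain of the plane, with its inner metric, satisfies (1) and (2). The corollary says that these properties do not characterize such domains up to bilipschitz equivalence.

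\subsection{Drawings of trees}
The surface $\Sigma$ is a thickened tree. For a tree $T$ with edges of length one, let $V_T(r)$ be the largest number of vertices in a closed ball of radius $r$.

\begin{defn}
Let $L\ge1$. An \emph{$L$-drawing} of $T$ is an injective continuous map $g:T\to\R^2$ such that $\diam g(e)\le L$ for every edge $e$, and $|g(v)-g(w)|\ge1$ for all distinct vertices $v,w$.
\end{defn}

No cyclic order of the edges at a vertex is prescribed. If $T$ has a drawing, then $V_T(r)=O(r^2)$ by comparison of areas. The converse fails.

\begin{thm}\label{thm-2}
There is a tree $T$, with all degrees at most three and with $V_T(r)=o(r^2)$, which has no $L$-drawing for any $L$.
\end{thm}

For comparison, a tree of degree at most three with $n$ vertices can be drawn in area $O(n)$ if long edges are allowed \cite{Va}. A graph of polynomial growth has an injective Lipschitz map into a lattice of large dimension \cite{KL}. On the line, linear growth is not sufficient for such a map \cite{CS}.

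The idea of the proof is as follows. We build a self-similar tree of dimension two, so that a drawing must fill area without holes at most places and scales. Small blocks are attached at long intervals along certain paths. Each block pushes apart two neighboring paths. If those paths are straight near the block, they enclose a long channel which the rest of the tree is unable to fill. If they bend at too many scales, they become too long.

Two ingredients are classical. One is that a Lipschitz curve is nearly straight at most places and scales; related stretching arguments underlie the examples of Burago and Kleiner \cite{BK}, McMullen \cite{Mc} and Bishop \cite{Bi}. The other is that porous sets have dimension less than two \cite{Sa}.

\begin{rem}
Theorem \ref{thm-1} settles Question \ref{q}, but it does not describe the realizable densities. We do not know whether a power gain in the growth condition suffices for realizability. The proof uses separation in the plane and says nothing about higher dimensions.
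\end{rem}

\subsection{Overview of the remainder of the paper}
Section 2 collects the auxiliary facts. In Section 3, we construct the finite tree from which everything is built. Section 4 contains the main step, the existence of holes. We prove Theorem \ref{thm-2} in Section 5, and Theorem \ref{thm-1} and Corollary \ref{cor-1} in Section 6.

\section{Preliminaries}

\subsection{Notations}
Open and closed balls are denoted by $B(z,r)$ and $\overline B(z,r)$. We write $\#E$ for the cardinality of $E$, and $|E|$ for the Lebesgue measure of a subset of the line or the plane. A \emph{dyadic number} is an integer power of two. Trees are regarded as geodesic metric spaces, with distance $d$. An $L$-drawing satisfies
\begin{equation}\label{eq-lip}
|g(x)-g(y)|\le L\,(d(x,y)+2).
\end{equation}

\subsection{Plane geometry}
We use two standard consequences of the Jordan curve theorem.
\begin{enumerate}
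\item[(P1)] Let $\Delta$ be an open disk, and let $\Gamma\subset\overline\Delta$ be a finite topological tree which meets $\partial\Delta$ only in leaves. Going once around $\Gamma$ puts all its leaves in a cyclic order, and the leaves on one side of any edge form an interval. The leaves on $\partial\Delta$ appear on the circle in this order. If there are at least two of them, then $\Delta\setminus\Gamma$ has one component, called a \emph{face}, for each arc of $\partial\Delta$ between consecutive ones.
\item[(P2)] A path that stays in a horizontal strip and crosses a vertical strip meets every path that stays in the vertical strip and crosses the horizontal one.
\end{enumerate}

The next lemma is the form of quantitative differentiation that we need.

\begin{lem}\label{lem-bend}
Let $L\ge1$. Let $N\ge2$ and $\tau,s_1,\dots,s_J$ be dyadic numbers with $\tau\le s_1/N$, $N^3s_h\le s_{h+1}$ and $N^2s_J\le1$. Suppose that $\gamma:[0,1]\to\R^2$ satisfies $|\gamma(t)-\gamma(t')|\le L(|t-t'|+\tau)$.

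Divide $[0,1]$ into closed intervals of length $N^2s_h$, called \emph{$h$-windows}. Call an $h$-window $W$ \emph{bent} if some point of $\gamma(W)$ is at distance more than $3Ls_h/N$ from the segment joining the images of the endpoints of $W$. Let $\beta_h$ be the total length of the bent $h$-windows. Then
$$\sum_{h=1}^J\beta_h\le4L^2N^6.$$
\end{lem}

\begin{proof}
For dyadic $t\in[\tau,1]$, put
$$\mathcal E(t)=\frac1t\sum_{j=1}^{1/t}|\gamma(jt)-\gamma((j-1)t)|^2.$$
Then $0\le\mathcal E\le4L^2$, and $\mathcal E$ is nonincreasing by the Cauchy--Schwarz inequality.

Fix $h$, and let $t=s_h/N$ and $t'=N^2s_h=N^3t$. For an $h$-window $W$, let $\ell_W$ be the affine map that agrees with $\gamma$ at the endpoints of $W$. Divide $W$ into intervals of length $t$, and let $t\,e_W$ be the sum of the squared increments of $\gamma-\ell_W$ over them. These increments have sum zero, so
$$\mathcal E(t)-\mathcal E(t')=\sum_We_W.$$
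At the points of division we have $|\gamma-\ell_W|^2\le t'e_W$, again by the Cauchy--Schwarz inequality. Every point of $\gamma(W)$ is within $2Lt$ of the image of a point of division. Hence a bent window has $t'e_W>t^2$, that is, $e_W>N^{-6}t'$. Therefore
$$\beta_h\le N^6\big(\mathcal E(s_h/N)-\mathcal E(N^2s_h)\big).$$
The intervals $[s_h/N,N^2s_h]$ do not overlap, and the lemma follows by summation.
\end{proof}

\subsection{Mappings on the disk}
A \emph{schlicht disk} of a holomorphic function is a disk onto which it maps some subdomain injectively. By Bloch's theorem, a nonconstant entire function has arbitrarily large schlicht disks. By the same theorem, if $\psi$ is holomorphic in $\D$ and has no schlicht disk of radius greater than one, then
\begin{equation}\label{eq-bloch}
(1-|z|)|\psi'(z)|\le C_0
\end{equation}
with an absolute constant $C_0$. For this and for Koebe's theorems, see \cite{Po}.

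A quasiconformal embedding $f$ of $\D$ is quasisymmetric on each disk $B_z$, quantitatively \cite[Theorem 11.14]{He}, and $\int_{B_z}J_f=|f(B_z)|$. This gives the following.

\begin{lem}\label{lem-qs}
Let $f:\D\to\R^2$ be a quasiconformal embedding and $0<t\le1/2$. Put $R(z)=a_f(z)(1-|z|)$. There is a constant $C$ such that, for all $z\in\D$,
$$\diam f(B_z)\le CR(z)\quad\text{and}\quad f\big(B(z,t(1-|z|))\big)\supset B(f(z),R(z)/C).$$
\end{lem}

\section{The basic tree}

In this section, we construct a finite tree $G=G_N$ for each dyadic number $N\ge16$. Put
$$J=N^8,\qquad K=4^{J+2}N^2,\qquad b=\frac1{KN},$$
$$s_{J+1}=b,\qquad s_h=s_{h+1}^3\quad(0\le h\le J),\qquad\tau=s_0^3.$$
All these numbers are dyadic. In this section and the next, the edges of $G$ have length $\tau$. Some vertices will be \emph{marked}, and each marked vertex has \emph{mass} $\tau^2$.

\subsection{The construction}
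Let $s$ be a multiple of $\tau$. A \emph{block of size $s$} is a comb. Its spine is a path with $s/\tau$ vertices, and from each of these issues a tooth with $s/\tau$ further vertices. The vertices of the teeth are marked, so the block has mass $s^2$. To \emph{attach} the block at a vertex $x$ is to join $x$ to the first vertex of the spine by a new edge. Neither $x$ nor this edge is counted as part of the block. Every point of the block is then within distance $2s$ of $x$.

The tree $G$ is built in four steps.

\smallskip
\emph{The hub.} Take the complete binary tree with $K$ leaves, and add one edge above its top vertex. The free end of this edge is the \emph{root} of $G$. Replace each edge by a path of length $2b$. The binary tree has $n_h=K/2^h$ vertices of height $h$, the leaves having height zero.

\smallskip
\emph{The wires.} A \emph{wire} is a path of length one issuing from the hub. From each of the $K$ leaves issues a wire called a \emph{shield}. For $1\le h\le J$ and each vertex $v$ of height $h$, a wire issues from the midpoint of the edge above $v$. It is called the \emph{carrier} of $v$, and it has \emph{level} $h$.

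\smallskip
\emph{The bumps.} On each carrier of level $h$, attach blocks of size $s_h$ at the distances $Ns_h,2Ns_h,\dots,1-Ns_h$ from the hub. These blocks are called \emph{bumps}.

\smallskip
\emph{The end blocks.} Give each shield the \emph{weight} $1/(2K)$, and each carrier of level $h$ the weight $1/(2Jn_h)$. The weights have sum one. At the free end of a wire of weight $w$, attach a block whose size is the least multiple of $\tau$ that is at least $\sqrt w$.

\subsection{Basic properties}

\begin{lem}\label{lem-G}
The tree $G$ has the following properties.
\begin{enumerate}
\item All degrees are at most three. The root has degree one, and marked vertices have degree at most two. The hub has total length at most $4/N$, all blocks have size at most $1/N$, and every point is within distance $2$ of the root.
\item The total mass lies between $1$ and $5$.
\item Let $1\le h\le J$. The sizes of the blocks of size at least $s_h$ have sum at most $3n_h/N$. Every block larger than $s_h$ has size at least $Ns_h$. The blocks smaller than $s_h$ have total mass at most $s_h^2$.
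\item There are at most $11/\tau^2$ vertices. A ball of radius $r\ge\tau$ contains at most $A_0(r/\tau)^2$ vertices, where $A_0$ is an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
The weights satisfy $K^{-2}\le w\le2^J/K\le(2N)^{-2}$. So the size $e$ of an end block satisfies
$$Nb=1/K\le\sqrt w\le e\le2\sqrt w\le1/N.$$
The hub consists of $2K-1$ paths of length $2b$, and (1) follows.

The end blocks have total mass between $1$ and $4$. The bumps on a carrier of level $h$ have total size at most $1/N$ and total mass at most $s_h/N$. There are at most $K$ carriers, so all the bumps together have mass at most $Ks_J\le b^2$. This proves (2).

There are at most $2K$ wires. By the Cauchy--Schwarz inequality, the sizes of the end blocks have sum at most $2\sqrt{2K}\le4\sqrt K=n_J/N$. The bumps of level at least $h$ contribute at most $2n_h/N$. The bumps of lower level have mass at most $Ks_{h-1}=Ks_h^3\le s_h^2$. Also $s_{h+1}\ge Ns_h$ and $e\ge Nb\ge Ns_h$. This proves (3).

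For (4), count every vertex with the factor $\tau^2$. A block has at most twice as many vertices as marked vertices. So the end blocks count at most $8$, while the hub, the wires and the bumps together count at most $(2K+2)\tau+2b^2\le3b^2$. This gives the first assertion, and the second for $r\ge1/2$.

A ball of radius $r$ contains at most $12(r/\tau)^2$ vertices of any one block. If $r<1/2$, it meets at most one end block. This settles the range $b/2\le r<1/2$.

Let $r<b/2$. Then the ball meets the hub and the wires in $O(r/\tau)$ vertices, and it meets the blocks of at most one wire. Suppose that it meets more than one bump, on a carrier of level $h$. Then $2r\ge Ns_h$, and it meets at most $4r/(Ns_h)$ bumps. These count at most $8rs_h/N\le r^2$. The proof is complete.
\end{proof}

\section{Holes in packings of the basic tree}

We now show that copies of $G$ cannot be packed in the plane without leaving holes.

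\begin{defn}
Let $L\ge1$. An \emph{$L$-packing} of $G$ is an injective continuous map $g$ from a finite disjoint union of copies of $G$ into $\R^2$ such that:
\begin{enumerate}
\item[(a)] $|g(x)-g(y)|\le L(d(x,y)+\tau)$ whenever $x,y$ lie in the same copy;
\item[(b)] the marked vertices mapped into any closed disk of radius $r\ge\tau$ have total mass at most $Lr^2$.
\end{enumerate}
The images of the marked vertices are called \emph{marked points}.
\end{defn}

\begin{prop}\label{prop-hole}
For every $L\ge1$ there is $N_0$ with the following property. Let $N\ge N_0$, let $g$ be an $L$-packing of $G_N$, and let $o$ be the image of the root of one of the copies. Then, for some $z\in B(o,1)$, the disk $B(z,s_0)$ contains no marked point.
\end{prop}

The proof occupies the rest of this section. The letter $C$ denotes constants that depend only on $L$, and $N$ is large in terms of $L$. We identify the parts of the trees with their images and assume that $o=0$. The hub and the wires are those of the copy rooted at $0$, while blocks may belong to any copy.

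By (a), a block of size $\sigma$ lies within distance $3L\sigma$ of the point where it is attached, and the hub lies in $\overline B(0,5L/N)$. Each copy lies within distance $3L$ of its root and has mass at least one. So (b) gives
\begin{equation}\label{eq-copies}
\text{at most $C$ copies meet $B(0,1)$.}
\end{equation}

\subsection{The choice of a sector}
Let $c=1/(10\sqrt L)$ and $\Delta=B(0,c)$. Call a wire \emph{far} if it meets $\partial\Delta$. Its \emph{initial arc} is then the part from the hub to the first such point, which we call its \emph{exit point}. If a wire is not far, its end block lies in $B(0,2c)$. By (b),
\begin{equation}\label{eq-far}
\text{the wires that are not far have total weight at most $4Lc^2=1/25$.}
\end{equation}

Let $\Gamma$ be the union of the hub, the initial arcs of the far wires, and the other wires. Each wire gives one leaf of $\Gamma$, so (P1) puts the wires in a cyclic order. For distinct far wires $P^-,P^+$, the arc of $\Gamma$ joining their exit points is a crosscut of $\Delta$. Let $S(P^-,P^+)$ be the component of its complement in $\Delta$ that borders the circular arc running, in this cyclic order, from the exit point of $P^-$ to that of $P^+$.

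If a far wire $P$ lies between $P^-$ and $P^+$, then its initial arc, without its endpoints, lies in $S(P^-,P^+)$. Since $g$ is injective, every block is disjoint from $\Gamma$. So a block contained in $\Delta$ lies in a single face.

We parametrize each shield by the distance from the hub and use the terminology of Lemma \ref{lem-bend}.

\begin{cl}\label{cl-1}
There are a level $h$, far shields $P^-,P^+$, and a far carrier $P$ of level $h$ between them, such that:
\begin{enumerate}
\item the bent $h$-windows of $P^-$ and $P^+$ have total length at most $1/N$;
\item the sizes of the blocks that are contained in $S(P^-,P^+)$ and have size at least $s_h$ have sum at most $C/N$.
\end{enumerate}
\end{cl}

\begin{proof}
Let $v$ be a vertex of the binary tree of height $h\in\{1,\dots,J\}$. Let $U(v)$ consist of the carrier $P_v$ of $v$ and all the wires issuing below it. By (P1), $U(v)$ is an interval in the cyclic order. It contains $2^h$ shields. For fixed $h$ these intervals are disjoint. Let $v^-$ and $v^+$ be the vertices of height $h$ whose intervals come just before and just after $U(v)$.

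For every $v$, choose shields $P_v^-\in U(v^-)$ and $P_v^+\in U(v^+)$ uniformly at random. Independently, choose $h$ uniformly in $\{1,\dots,J\}$, and then $v$ uniformly among the vertices of height $h$. Put $P=P_v$ and $P^\pm=P_v^\pm$. Then $P$ lies between $P^-$ and $P^+$. Each of the pairs $(h,P^-)$ and $(h,P^+)$ is uniformly distributed over all pairs of a level and a shield.

The probability that $P^-$ equals a given shield is twice the weight of that shield. The same holds for $P^+$, and for $P$ and a given carrier. By \eqref{eq-far}, the probability that one of the three wires is not far is at most $6/25$.

By Lemma \ref{lem-bend}, the expected total length of the bent $h$-windows of $P^-$ and $P^+$ is at most $8L^2N^6/J=8L^2/N^2$. So (1) fails with probability at most $8L^2/N<1/4$.

Finally, let $\Lambda_v$ be the sum in (2) for the pair $P_v^-,P_v^+$ if both are far, and let $\Lambda_v=0$ otherwise. Fix $h$ and all the choices of shields. The interval from $P_v^-$ to $P_v^+$ is contained in the interval that begins with $U(v^-)$ and ends with $U(v^+)$. Hence each face lies in $S(P_v^-,P_v^+)$ for at most three vertices $v$ of height $h$. By \eqref{eq-copies} and Lemma \ref{lem-G}(3), the sum of $\Lambda_v$ over these $n_h$ vertices is at most $Cn_h/N$. So $\Lambda_v$ has expectation at most $C/N$, and it exceeds $4C/N$ with probability at most $1/4$.

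The three probabilities have sum less than one, and the claim follows.
\end{proof}

From now on we fix such $h,P,P^-,P^+$, and we write $s=s_h$ and $S=S(P^-,P^+)$. A \emph{window} is the image of an $h$-window of $P^-$ or $P^+$.

\subsection{The choice of a bump}

\begin{cl}\label{cl-2}
There is a bump of $P$, attached at a point $z_0$ of the initial arc, such that the disk $D=\overline B(z_0,Ns)$ has the following properties:
\begin{enumerate}
\item $c/4<|z|<7c/8$ for all $z\in D$;
\item no bent window meets $D$, and every endpoint of a window is at distance at least $10Ns$ from $z_0$;
\item among the blocks contained in $S$ that meet $D$, none has size greater than $s$, and at most $C$ have size $s$.
\end{enumerate}
\end{cl}

\begin{proof}
Put $\lambda=20LNs$. Let $Y$ be the union of the endpoints of all windows, the bent windows, and the blocks of size greater than $s$ contained in $S$. Let $X\subset\R$ be the closed $\lambda$-neighborhood of $\{|z|:z\in Y\}$.

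There are at most $4/(N^2s)$ endpoints, so they contribute at most $160L/N$ to $|X|$. A bent window has parameter length $N^2s$ and contributes at most $CN^2s$. A block of size $\sigma>s$ has $\sigma\ge Ns$ and contributes at most $6L\sigma+2\lambda\le C\sigma$. By Claim \ref{cl-1}, we obtain $|X|\le C/N$.

Let $\mathcal R$ be a maximal $\lambda$-separated subset of $[c/2,3c/4]\setminus X$. Then
$$\#\mathcal R\ge\frac{c}{16\lambda}\ge\frac1{CNs}.$$
For $r\in\mathcal R$, take a point of modulus $r$ on the initial arc of $P$. By (a), it is at distance more than $Ns$ from the hub along $P$. Going back along $P$ by at most $Ns$, we reach a point $z_r$ where a bump is attached. Thus $\big||z_r|-r\big|\le2LNs$, and every point of $D_r=\overline B(z_r,Ns)$ has modulus within $3LNs$ of $r$. Since $r\notin X$, the disk $D_r$ satisfies (1), (2) and the first half of (3).

The disks $D_r$ are at mutual distances at least $14LNs$, so a block of size $s$ meets at most one of them. By Claim \ref{cl-1}(2), at most $C/(Ns)$ blocks of size $s$ are contained in $S$. Hence one of the disks $D_r$ meets at most $C$ of them.
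\end{proof}

\subsection{The channel}

\begin{cl}\label{cl-3}
There are a constant $\kappa>0$, depending only on $L$, and a segment $I$ of length at least $Ns/4$, such that the open $\kappa s$-neighborhood $\Omega$ of $I$ is contained in $D\cap S$.
\end{cl}

\begin{proof}
Follow $P$ from $z_0$, away from the hub, to its first point $z_2$ on $\partial D$. Such a point exists because $z_0$ lies on the initial arc. Let $Z$ be the union of this piece of $P$, the bump attached at $z_0$, and the attaching edge. Then $Z\subset D$ is path connected and disjoint from the hub and from $P^\pm$. It contains $z_0\in S$, so $Z\subset S$. Let $\mathcal C\subset D$ be the convex hull of $Z$.

We first find a marked point of the bump well inside $\mathcal C$. The bump lies in $\overline B(z_0,3Ls)$. The part of $\partial\mathcal C$ in $\overline B(z_0,4Ls)$ lies on a closed convex curve, possibly degenerate, of length at most $8\pi Ls$. So, for $\kappa\le1/4$, the points of the bump within distance $4\kappa s$ of $\partial\mathcal C$ are covered by $C/\kappa$ disks of radius $5\kappa s$. By (b), the marked points among them have mass at most $C\kappa s^2$. Fix $\kappa$ so that this is less than $s^2$, the mass of the bump. Then some marked point $z_1$ of the bump satisfies $B(z_1,4\kappa s)\subset\mathcal C$.

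Let $I$ be the segment from $z_1$ to the midpoint of $z_1$ and $z_2$. Its length is at least $(N-3L)s/2\ge Ns/4$. By convexity, the disk of radius $2\kappa s$ about any point of $I$ lies in $\mathcal C$. Hence
\begin{equation}\label{eq-depth}
B(z,\kappa s)\subset\mathcal C\qquad\text{for all }z\in\Omega.
\end{equation}

Suppose that a window $W$ meets $\Omega$. Then it meets $D$, so it is not bent. Put $\varepsilon=3Ls/N$, and note that $2\varepsilon<\kappa s$. Choose orthogonal coordinates $(x,y)$ in which the segment joining the endpoints of $W$ lies on the $x$-axis. Then $W\subset\{|y|\le\varepsilon\}$. The segment comes within distance $Ns+\varepsilon$ of $z_0$, while its endpoints are at distance at least $10Ns$ from $z_0$. So the endpoints lie on opposite sides of the smallest vertical strip containing $D$.

The set $Z$ is disjoint from $W$. By (P2), it cannot contain both a point with $y>\varepsilon$ and a point with $y<-\varepsilon$. We may assume that $Z\subset\{y\ge-\varepsilon\}$. The same then holds for $\mathcal C$, and \eqref{eq-depth} gives
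$$\Omega\subset\{y\ge\kappa s-\varepsilon\}\subset\{y>\varepsilon\}.$$
This contradicts the assumption that $W$ meets $\Omega$.

Thus $\Omega$ is disjoint from $P^-$ and $P^+$. By Claim \ref{cl-2}(1), it lies in $\Delta$ and is disjoint from the hub. It is connected and contains $z_1\in S$, so $\Omega\subset S$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-hole}}
Suppose that $B(z,s_0)$ contains a marked point for every $z\in B(0,1)$. Let $\Omega'$ be the open $\kappa s/2$-neighborhood of $I$. Then
$$|\Omega'|\ge\kappa Ns^2/4.$$
Since $s_0\le s^3<\kappa s/2$, every point of $\Omega'$ is within distance $s_0$ of a marked point in $\Omega$. The block containing that marked point has diameter at most $6L/N$. So it lies in $\Delta$ by Claim \ref{cl-2}(1), and hence in $S$. By Claim \ref{cl-2}(3), it is one of at most $C$ blocks of size $s$, or it is smaller.

By \eqref{eq-copies} and Lemma \ref{lem-G}(3), the smaller blocks that meet $\Delta$ have total mass at most $Cs^2$. Every block has size $\sigma\ge s_0$, so its $s_0$-neighborhood has area at most $16\pi L^2\sigma^2$, a constant multiple of its mass. Therefore
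$$\kappa Ns^2/4\le|\Omega'|\le Cs^2.$$
This is impossible for large $N$. \qed

\section{Trees without drawings}

In this section, we iterate the basic tree. Edges again have length one.

\subsection{The iteration}
Let $Q^2$ be the number of marked vertices of $G$. By Lemma \ref{lem-G}(2), $1/\tau\le Q\le3/\tau$. Put $u_k=\lceil Q^{k-1}\rceil$, so that $Q^{k-1}\le u_k\le2Q^{k-1}$.

Let $T_0$ be a single vertex. To obtain $T_k$, replace each edge of $G$ by a path of $u_k$ unit edges, and identify each marked vertex with the root of its own copy of $T_{k-1}$. The root of $T_k$ is the root of $G$.

Thus $T_m$ is a union of subdivided copies of $G$. Those with subdivision $u_k$ are said to have \emph{rank} $k$, and copies of the same rank are disjoint. The marked vertices of the copies of rank one are called \emph{terminal}. There are $Q^{2m}$ of them.

\begin{lem}\label{lem-T}
The tree $T_m$ has degrees at most three, and its root has degree at most one. It lies within distance $8Q^m$ of the root and has at most $45Q^{2m}$ vertices. Moreover, $V_{T_m}(r)\le A_1r^2$ for $r\ge1$, where $A_1$ is an absolute constant.
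\end{lem}

\begin{proof}
By Lemma \ref{lem-G}, a copy of rank $k$ lies within distance $2Qu_k\le4Q^k$ of its root and has at most $11Q^2u_k\le22Q^{k+1}$ vertices. All but the last assertion follow by induction.

For the last one we may assume that $r<Q^m$. Choose $k\le m$ with $u_k\le r<u_{k+1}$. The copies of rank greater than $k$, if there are any, form a tree. Its branch points and the points where copies of $T_k$ are attached are at mutual distances at least $u_{k+1}$. A ball of radius $r$ contains at most two of these points. So it contains $O(r)$ vertices of that tree and meets at most two copies of $T_k$.

In a copy of $T_k$, Lemma \ref{lem-G}(4) shows that the ball meets $O((r/u_k)^2)$ of the subdivided edges of rank $k$ and of the attached copies of $T_{k-1}$. Each of these has at most $45u_k^2$ vertices. The assertion follows.
\end{proof}

\begin{prop}\label{prop-finite}
For every $L_0\ge1$ there are $N$ and $m$ such that $T_m$ has no $L_0$-drawing.
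\end{prop}

\begin{proof}
Put $L=5000L_0^2$. Fix $N$ so large that Proposition \ref{prop-hole} applies, that $Q\ge48L_0$, and that $s_0/\tau\ge11L_0$. Suppose that $g$ is an $L_0$-drawing of $T_m$. Let $E$ be the image of the set of terminal vertices. By \eqref{eq-lip} and Lemma \ref{lem-T},
\begin{equation}\label{eq-rad}
\text{each copy of $T_j$ is mapped within distance $10L_0Q^j$ of its root.}
\end{equation}

\begin{cl}\label{cl-por}
For $1\le k\le m$ and $x\in E$, there is $y\in\R^2$ with $|x-y|\le Q^{k+1}/4$ and $\dist(y,E)\ge Q^{k-1}$.
\end{cl}

To see this, restrict $g$ to the copies of rank $k$, and multiply distances in the trees and in the plane by $\tau/u_k$. We check that the result is an $L$-packing of $G$. Condition (a) follows from \eqref{eq-lip}.

For (b), suppose that before rescaling a closed disk of radius $r\ge u_k$ contains the images of $M$ marked vertices of rank $k$. By \eqref{eq-rad}, the concentric disk of radius $11L_0r$ contains $MQ^{2k-2}$ points of $E$. These are at mutual distances at least one, so $MQ^{2k-2}\le9(11L_0r)^2$. Hence $M\le L(r/u_k)^2$, which is (b).

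Apply Proposition \ref{prop-hole} to the copy of rank $k$ from which $x$ descends. We obtain a point $y$, within distance $u_k/\tau\le2Q^k$ of the image of its root, such that $B(y,11L_0Q^{k-1})$ contains no image of a marked vertex of rank $k$. By \eqref{eq-rad}, we have $\dist(y,E)\ge Q^{k-1}$ and $|x-y|\le12L_0Q^k$. This proves the claim.

\smallskip
Let $E_j$ be the open $Q^j$-neighborhood of $E$, and let $2\le k\le m$. Choose a maximal $Q^{k+1}$-separated subset of $E$, and let $p$ be its cardinality. Then $|E_{k+1}|\le4\pi pQ^{2k+2}$. For each of its points $x$, take $y$ from Claim \ref{cl-por}. The disk $B(y,Q^{k-1}/2)$ lies in $B(x,Q^{k+1}/2)\setminus E_{k-2}$. These $p$ disks are disjoint and lie in $E_{k+1}$. Therefore
$$|E_{k-2}|\le(1-\eta)|E_{k+1}|,\qquad\text{where }\eta=\frac1{16Q^4}.$$

Let $m=3q-1$, and use this inequality for $k=2,5,\dots,m$. The set $E$ consists of $Q^{2m}$ points at mutual distances at least one, and it lies in a disk of radius $Q^{m+1}$. Hence
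$$\frac\pi4Q^{2m}\le|E_0|\le(1-\eta)^q|E_{m+1}|\le4\pi(1-\eta)^qQ^{2m+2}.$$
Since $Q$ and $\eta$ do not depend on $m$, this fails for large $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}
For $j\ge1$, take the tree of Proposition \ref{prop-finite} with $L_0=j^2$, and replace each of its edges by a path of $j$ edges. Call the result $R_j$. A $j$-drawing of $R_j$ would give a $j^2$-drawing of the original tree, so $R_j$ has none. By Lemma \ref{lem-T},
$$V_{R_j}(r)\le C(r+r^2/j)\qquad(r\ge1),$$
with an absolute constant $C$.

Let $T$ be obtained from a ray by identifying the root of $R_j$ with the vertex at position $p_j$, where $p_{j+1}-p_j$ exceeds the total number of vertices of $R_1,\dots,R_j$. All degrees are at most three. If a ball of radius $r$ meets several of the trees $R_j$, then all but the last of them have at most $2r$ vertices in total. With $v_j$ the number of vertices of $R_j$, we obtain
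$$V_T(r)\le Cr+\sup_j\min\{v_j,\ Cr^2/j\}=o(r^2).$$
An $L$-drawing of $T$ would restrict to a $j$-drawing of $R_j$ for $j\ge L$. So $T$ has no drawing. \qed

\section{A conformal density that is not realizable}

\subsection{The surface}
Let $T$ be the tree of Theorem \ref{thm-2}. For each vertex of $T$, take an oriented regular hexagon with sides of length one, and choose three pairwise nonadjacent sides. Assign distinct chosen sides to the edges at that vertex. For each edge of $T$, glue the two corresponding sides, respecting the orientations. Let $\Sigma$ be the resulting space with the closed unglued sides removed. Every corner lies on such a side, so $\Sigma$ is a flat oriented surface. We give it the length metric.

We regard $T$ as the subset of $\Sigma$ formed by the segments that join the centers of adjacent hexagons. Then $\Sigma$ deformation retracts onto $T$, so it is simply connected. The distance $d(x)$ to the metric boundary satisfies
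\begin{equation}\label{eq-d}
d\le1\ \text{ on }\Sigma,\qquad d\ge1/2\ \text{ on }T.
\end{equation}

Unfolding the hexagons onto the hexagonal tiling gives an orientation preserving local isometry $F:\Sigma\to\mathbb C$. Distinct glued sides are at distance at least one from each other. So an open ball of radius $1/2$ lies in two adjacent hexagons, and $F$ is injective on it. If $F$ maps a neighborhood of $x$ injectively onto a disk $B(F(x),r)$, then $r\le d(x)\le1$. By Bloch's theorem, $\Sigma$ is not conformally equivalent to $\mathbb C$. Let $\varphi:\D\to\Sigma$ be a conformal homeomorphism, and put
$$\psi=F\circ\varphi,\qquad\rho=|\psi'|.$$
Then $\psi$ is locally univalent, and $\varphi$ is an isometry of $(\D,d_\rho)$ onto $\Sigma$ which takes $\mu_\rho$ to area.

\begin{lem}\label{lem-rho}
The function $\rho$ is a conformal density, and the balls of radius $r$ have measure $o(r^2)$ as $r\to\infty$, uniformly in the center. There are absolute constants $t\in(0,1/2]$ and $C$ such that, for all $z\in\D$,
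\begin{gather}
\varphi\big(B(z,t(1-|z|))\big)\subset B(\varphi(z),1/2),\label{eq-t}\\
\tfrac12\,d(\varphi(z))\le(1-|z|)\rho(z)\le C\,d(\varphi(z)).\label{eq-koebe}
\end{gather}
\end{lem}

\begin{proof}
The function $\psi$ satisfies \eqref{eq-bloch}, and integration gives \eqref{eq-t}. So $\psi$ is injective on $B(z,t(1-|z|))$. Koebe's distortion theorem gives $|\psi''(z)/\psi'(z)|\le4/(t(1-|z|))$, which implies (HI).

By Koebe's one-quarter theorem, $\psi$ has a schlicht disk of radius $t(1-|z|)\rho(z)/4$ about $\psi(z)$, and it is the image of a neighborhood of $z$. This gives the upper bound in \eqref{eq-koebe}. The exponential map at $\varphi(z)$ is a local isometry from a disk of radius $d(\varphi(z))$ into $\Sigma$. The Schwarz--Pick lemma, applied to its composition with $\varphi^{-1}$, gives the lower bound.

For $r\le1/2$, a ball of radius $r$ in $\Sigma$ is mapped injectively by $F$ into a disk of radius $r$, so its area is at most $\pi r^2$. A path of length less than $r$ meets at most $r+1$ glued sides. Hence every ball of radius $r$ has area at most $3V_T(r+1)$. Theorem \ref{thm-2} now gives (VG) and the bound $o(r^2)$.
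\end{proof}

\subsection{Proofs of Theorem \ref{thm-1} and Corollary \ref{cor-1}}
In view of Lemma \ref{lem-rho}, it remains for Theorem \ref{thm-1} to show that $\rho$ is not realizable. Suppose that $a_f$ is comparable to $\rho$ for a quasiconformal embedding $f$. Put $g=f\circ\varphi^{-1}$, an injective continuous map of $\Sigma$ into $\R^2$. In what follows, constants may depend on $f$.

Let $x\in T$ and $z=\varphi^{-1}(x)$. By \eqref{eq-d} and \eqref{eq-koebe}, the numbers $(1-|z|)\rho(z)$ and $(1-|z|)a_f(z)$ are comparable to one. By (HI), the set $\varphi(B_z)$ contains $B(x,1/C)$. Lemma \ref{lem-qs} and \eqref{eq-t} therefore give
$$\diam g\big(B(x,1/C)\big)\le C\quad\text{and}\quad g\big(B(x,1/2)\big)\supset B(g(x),1/C).$$
By the first estimate, the images of the edges of $T$ have bounded diameters. The balls $B(v,1/2)$ about the vertices of $T$ are disjoint. So, by the second estimate, the images of the vertices are at mutual distances at least $1/C$. Thus a constant multiple of $g|_T$ is a drawing of $T$, contrary to Theorem \ref{thm-2}. This proves Theorem \ref{thm-1}.

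We turn to Corollary \ref{cor-1}. By \eqref{eq-koebe}, the quasihyperbolic length element of $\Sigma$ pulls back under $\varphi$ to one comparable to $|dz|/(1-|z|)$. This gives (1), and (2) is (VG). Suppose that $g:\Sigma\to\R^2$ is injective and locally $L$-bilipschitz. After a reflection if necessary, $f=g\circ\varphi$ is a quasiconformal embedding with $L^{-2}\rho^2\le J_f\le L^2\rho^2$ almost everywhere. By (HI), $a_f$ is comparable to $\rho$, which we have excluded. This gives (3). \qed

\end{document}
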